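# Big jumps and collaboration: the upper tail of subgraph counts in geometric random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a variational formula for the upper tail of every subgraph count in every graph on a Poisson process whose neighbourhoods have bounded VC dimension. This includes all geometric graphs defined by boundedly many polynomial inequalities of bounded degree, with arbitrary intensity measure. The optimal strategy always consists of a bounded number of exceptional vertices together with a change of intensity. For a graph with $n$ vertices on average the formula applies as soon as the exponent is of larger order than $\log^2 n$, and this threshold is optimal. As an application we find the upper tail, including the constant, for edges and cliques in the Boolean model with light-tailed random radii. For edges there is a transition from giant balls to a clump of points when the ball volume has tail $\exp(-c\sqrt v\log v)$.

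## 1. Introduction

A sum of independent random variables has two classical ways to become large. Many summands can collaborate by changing their distribution, or a few summands can make big jumps. Kerriou and Mörters [KM] showed that truncated heavy-tailed sums use the fewest jumps that suffice, and deduced the upper tail of the edge count in a lattice graph with random radii. They raised the problem of geometric graphs in which the vertices can also move, in particular the Poisson Boolean model with light-tailed random radii.

The two extreme cases are understood. With deterministic radii, Chatterjee and Harel [CH] proved that excess edges come from one clump of points. With power-law radii, van der Hofstad et al. [HHKMM] proved that they come from finitely many giant balls. For non-spatial scale-free graphs see [SZ, MSZ]. For general subgraph counts in geometric graphs there are concentration inequalities [BR, BG], which do not identify the constant in the exponent. For the Erdős–Rényi graph, the theory of nonlinear large deviations reduces such questions to variational problems [CD, HMS]. We know of no counterpart for geometric graphs.

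This paper provides one. Theorem 1 says that big jumps and collaboration, used together, always achieve the optimal rate. It needs no locality, stationarity or tail condition, and it holds at every density, for every subgraph and at every threshold. The number of jumps is bounded in terms of the accuracy, the size of the subgraph and the VC dimension alone.

In Theorem 4 we solve the variational problem for the Boolean model. This gives the large deviation rate in the light-tailed problem of [KM], for edges and for cliques of every size.

## 2. The 'jumps-and-collaboration' principle

Let $\eta$ be a Poisson process with intensity measure $\lambda$ on a space $S$, and let $W\colon S\times S\to\{0,1\}$ be symmetric and measurable. Two points $x,y$ are adjacent if $W(x,y)=1$. We write $N(x)=\{y: W(x,y)=1\}$.

**Assumption 1.** The space $S$ is standard Borel and $3\le n:=\lambda(S)<\infty$. We put $\pi=\lambda/n$.

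**Assumption 2.** The family $\{N(x):x\in S\}$ has VC dimension at most $\Delta$. That is, there is no set of $\Delta+1$ points all of whose subsets are cut out by this family.

Assumption 1 ensures that the sets and functions defined below by quantifying over points or intensities are universally measurable.

**Examples.** Suppose $S\subset\mathbb R^p$ and adjacency is a Boolean combination of polynomial inequalities. Then Assumption 2 holds with $\Delta$ depending only on $p$ and on the number and degrees of the polynomials [Ma, Chapter 10]. This covers, with arbitrary intensity measures,

- (a) the Gilbert graph with any radius in Euclidean space, on a torus or on a sphere;
- (b) intersection graphs of random balls, ellipsoids, segments or simplices;
- (c) the threshold versions of hyperbolic and of geometric inhomogeneous random graphs.

Fix $q\ge2$ and any family $\mathcal H$ of graphs on $[q]=\{1,\dots,q\}$. A *copy* in a finite configuration $\omega$ is an ordered $q$-tuple of distinct points of $\omega$ whose induced graph lies in $\mathcal H$. Points at the same location count as distinct. Let $F(\omega)$ be the number of copies. Up to a constant factor, every subgraph count and every induced subgraph count has this form. We study
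$$I(t)=-\log \mathbb P(F(\eta)\ge t).$$

A *strategy* consists of *jumps* $\xi\in S^k$, which are points added to the configuration, and a bounded measurable *tilt* $u\colon S\to[1,\infty)$. Let $\eta_u$ be a Poisson process with intensity $u\lambda$. Its relative entropy with respect to $\eta$ is
$$H(u)=\int h(u)\,d\lambda,\qquad h(u)=u\log u-u+1 .$$
Given $\varepsilon>0$ and $k\in\mathbb N$, define
$$\Psi(\xi,t)=\inf\big\{H(u)+\varepsilon^{-3}\|\log u\|_\infty:\ \mathbb EF(\xi+\eta_u)\ge t\big\},$$
$$\Phi(t)=-\log\int e^{-\Psi(\xi,t)}\,\pi^k(d\xi).$$
The constraint is explicit, since $\mathbb EF(\xi+\eta_u)$ is an integral polynomial of degree at most $q$ in $u$. The term $\|\log u\|_\infty$ prevents the tilt from buying a fraction of a big jump.

**Theorem 1.** *For all $\Delta$, $q$ and $0<\varepsilon<1/(5q)$ there is $k_0$, and for every $k\ge k_0$ there is $C=C(\Delta,q,\varepsilon,k)$, such that under Assumptions 1 and 2, for all $\mathcal H$ and all $t\ge1$,*
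$$(1-\varepsilon)\,\Phi\big((1-\varepsilon)t\big)-C\log^2n\ \le\ I(t)\ \le\ (1+\varepsilon)\,\Phi\big((1+\varepsilon)t\big)+C\log n .$$

**Remark 2.** The constants do not depend on $S$, $\lambda$, $W$ or $t$. For any sequence of models with bounded $\Delta$, the theorem therefore identifies the upper tail rate function, at its continuity points, whenever the speed is of larger order than $\log^2n$. It gives no information on polynomially small probabilities, which are the subject of [KM, HHKMM].

**Remark 3.** The error $\log^2n$ is optimal. Split $S$ into blocks of equal mass, join points in the same block, and let $F$ count ordered adjacent pairs. Choose the number of blocks so that $\mu=\mathbb EF\sim c\log^2n$. The number of blocks containing two points is binomial with mean asymptotic to $\mu/2$, so $I(2\mu)\le\mu$ for large $n$.

Under a tilt with $H(u)\le\log^2n$, the blocks of tilted mass below $n^{-1/2}$ contribute only $(1+o(1))\mu$ to the mean. To reach $2(1-\varepsilon)\mu$, the other blocks need total mass at least $\sqrt\mu/2$, which costs at least $\frac15\sqrt c\,\log^2n$. For small $c$ this exceeds $2I(2\mu)$ by a constant multiple of $\log^2 n$.

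## 3. The Boolean model

Take a Poisson process of intensity one on the torus $\mathbb T_n=(\mathbb R/n^{1/d}\mathbb Z)^d$. Mark its points with independent copies of a random variable $V>0$. Each point is the centre of a closed ball, whose radius is that of a Euclidean ball of volume $V$. We call $V$ the volume of the ball even if it wraps around the torus. Two points are adjacent if their balls meet.

Let $\mathcal K_q$ be the number of cliques with $q$ vertices, so that $\mathcal K_2$ is the number of edges. Below $V$ has all moments, so $\mu_j=\lim_n\mathbb E\mathcal K_j/n\in(0,\infty)$ and $\mu_1=1$.

For a finite family $\mathbf b$ of balls in $\mathbb T_1$ with volumes $v_1,v_2,\dots$, let $N_{\mathbf b}(z)$ be the number of balls covering $z$. Put
$$\operatorname{gain}(\mathbf b)=\sum_{j=1}^{q-1}\mu_{q-j}\int_{\mathbb T_1}\binom{N_{\mathbf b}(z)}{j}dz,$$
$$\Theta_\gamma(\rho)=\inf\Big\{\sum_i v_i^\gamma:\operatorname{gain}(\mathbf b)\ge\rho\Big\},\qquad \chi(\rho)=\frac{(q!\,\rho)^{1/q}}q .$$
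For edges, the gain is the sum of the volumes covered by the individual balls. Finally let
$$\psi(v)=-\log\mathbb P(V\ge v)\in[0,\infty],\qquad \psi_*(v)=v^{1/q}\log v .$$

**Theorem 4.** *Let $d\ge1$, $q\ge2$, $\rho>0$ and $I_n=-\log\mathbb P(\mathcal K_q\ge(\mu_q+\rho)n)$.*

*(a) If $\psi/\psi_*\to\infty$, then $I_n\sim\chi(\rho)\,n^{1/q}\log n$.*

*(b) If $\psi/\psi_*\to c\in(0,\infty)$, then*
$$I_n\sim\min_{0\le\sigma\le\rho}\big\{c\,\Theta_{1/q}(\sigma)+\chi(\rho-\sigma)\big\}\;n^{1/q}\log n .$$

*(c) If $\psi/\psi_*\to0$ and $\psi$ is regularly varying with index $\gamma>0$, then $I_n\sim\Theta_\gamma(\rho)\,\psi(n)$.*

For $q=2$ and constant $V$, part (a) is the rate found in [CH] at constant average degree.

**Remark 5.** Consider edges in case (c). For $d=1$, concavity gives $\Theta_\gamma(\rho)=\lfloor\rho\rfloor+(\rho-\lfloor\rho\rfloor)^\gamma$, attained by the fewest possible balls. Minimising $H(u)$ alone would give a constant of at most $\rho$, by putting mass $\rho$ on balls that cover the torus. So the plain mean-field formula is false.

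For $d\ge2$ and large $\rho$, the fewest balls are not the cheapest. Let $L(v)$ be the volume covered in $\mathbb T_1$ by a ball of volume $v$, and let $v_*$ be the least $v$ with $L(v)=1$. Using $\lceil\rho\rceil$ balls costs $(1+o(1))\rho v_*^\gamma$ as $\rho\to\infty$. But $\min_v v^\gamma/L(v)<v_*^\gamma$, because $1-L(v_*-s)=O(s^d)$.

*Proof of Theorem 4.* We apply Theorem 1 to $F=q!\,\mathcal K_q$ on $S=\mathbb T_n\times(0,\infty)$. In all three cases $b=\min(\psi,\psi_*)$ is regularly varying with an index $\gamma\in(0,1/q]$. Let $b_n=b(n)$, and let $c_1,c_2\in[1,\infty]$ be the limits of $\psi(n)/b_n$ and $\psi_*(n)/b_n$. Then $\psi(vn)/b_n\to c_1v^\gamma$ for $v>0$. With the convention $\infty\cdot0=0$, we must show
$$I_n/b_n\to\mathcal I(\rho):=\min_{0\le\sigma\le\rho}\{c_1\Theta_\gamma(\sigma)+c_2\chi(\rho-\sigma)\}.$$

The gain is superadditive, and one small ball of volume $v$ has gain $\mu_{q-1}v$. Hence $\Theta_\gamma$ is finite and continuous. If $v_1\ge v_2\ge\cdots$ and $y=\sum v_i^\gamma$, then $i\le yv_i^{-\gamma}$, and so $\operatorname{gain}(\mathbf b)\le C\sum i^{q-2}v_i\le Cy^{1/\gamma}$. Thus $\Theta_\gamma(\sigma)>0$ for $\sigma>0$. It follows that $\mathcal I$ is continuous and gives the three stated rates.

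*The effect of the jumps.* We have $\int_{N(x)}(1+V(y))^j\lambda(dy)\le C_j(1+V(x))$ for every $j$. Consequently, for $j\le q$,
$$\lambda^j\{\text{$j$-cliques contained in }N(x)\}\le C(1+V(x)).\tag{1}$$
Let $\xi$ consist of $k$ balls and let $\mathbf b$ be the same family rescaled to $\mathbb T_1$. Then, uniformly in $\xi$,
$$\mathbb E\mathcal K_q(\xi+\eta)=\big(\mu_q+\operatorname{gain}(\mathbf b)+o(1)\big)n.\tag{2}$$
Indeed, by (1), the cliques of $\eta$ of size at most $q$ that contain a ball of volume above $\sqrt n$ have expected number $o(n)$. The others have diameter $o(n^{1/d})$. Outside a region of volume $o(n)$, such a clique is joined to exactly those balls of $\xi$ that cover its location. Stationarity gives (2).

*Upper bound on $I_n$.* Let $\rho'>\rho$, let $\sigma$ attain $\mathcal I(\rho')$, and let $\mathbf b$ nearly attain $\Theta_\gamma(\sigma)$, with $\mathbf b$ empty if $\sigma=0$. Take $k$ at least the size of $\mathbf b$. Under $\pi^k$, each ball of $\mathbf b$ is covered by its own rescaled ball of $\xi$ with probability at least $\exp(-(c_1\sum v_i^\gamma+o(1))b_n)$.

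Let $O\subset S$ be the set of balls containing the origin, so that $\lambda(O)\to\mathbb EV$. Put
$$u=1+\big(q!(\rho'-\sigma)n\big)^{1/q}\,\mathbf 1_O/\lambda(O).$$
Then $H(u)=(c_2\chi(\rho'-\sigma)+o(1))b_n$ and $\|\log u\|_\infty=O(\log n)$. The added balls form $(\rho'-\sigma)n$ cliques in expectation. By (2) and Theorem 1 with small $\varepsilon$, we get $\limsup I_n/b_n\le\mathcal I(\rho')$. Let $\rho'\downarrow\rho$.

*Lower bound on $I_n$.* Fix $M>\mathcal I(\rho)$, then small $\alpha,\beta>0$, and then a small $\varepsilon$ with $\varepsilon^3M<\beta^\gamma/2$. The variable $\psi(V)$ is stochastically dominated by a standard exponential. Hence $\sum_{x\in\xi}\psi(V(x))\le2Mb_n$ outside a set of $\pi^k$-measure at most $2^ke^{-Mb_n}$.

For such $\xi$, and for every tilt with $H(u)+\varepsilon^{-3}\|\log u\|_\infty\le Mb_n$, we show
$$\frac{\mathbb E\mathcal K_q(\xi+\eta_u)}n\le(1-q\alpha)^{-q}\Big(\mu_q+\operatorname{gain}(\mathbf b)+\frac1{q!}\Big(\frac{qH(u)}{\psi_*(n)}\Big)^q\Big)+C\beta^{1/(2q)}+o(1),\tag{3}$$
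where $C$ does not depend on $\alpha,\beta,\varepsilon$ or $k$.

Write $u\lambda\le(1+\alpha)\lambda+\nu$ with $\nu=u\mathbf 1_{\{u>1+\alpha\}}\lambda$. Then $\nu(S)=O(H(u))=O(b_n)$. Also $\nu\{V>\beta n\}\le n\exp(\varepsilon^3Mb_n-\psi(\beta n))$ decays faster than any power of $n$, so we may discard this part of $\nu$.

Apply the inequality $u\vartheta\le h(u)+e^\vartheta-1$ with $\vartheta=\frac12\psi(V)\mathbf 1\{V>n^{\alpha/2}\}$. Since $\int(e^\vartheta-1)d\lambda\le4ne^{-\psi(n^{\alpha/2})/4}\to0$, the measure $\nu_*=\nu+\xi$ satisfies
$$\int_{\{V>n^{\alpha/2}\}}\psi(V)\,d\nu_*\le5Mb_n .\tag{4}$$
Now expand the expected number of cliques according to whether each vertex comes from $\xi$, from $(1+\alpha)\lambda$ or from $\nu$.

1. The terms without $\nu$ give at most $(1+\alpha)^q$ times (2).

2. The terms with $\xi$ but without $\lambda$ give $O(b_n^{q-1})=o(n)$.

3. Consider a term with both $\lambda$ and $\nu$, having $i\le q-1$ vertices from $\nu_*$. Apply (1) to the smallest of these $i$ balls, whose volume is at most $\beta n$. If this volume is at most $n^{\alpha/2}$, the contribution is $O(n^{\alpha/2}b_n^{q-1})=o(n)$. Otherwise (4) bounds it by
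$$C\sup_{n^{\alpha/2}\le v\le\beta n}v\,\big(b_n/b(v)\big)^i\le C\beta^{1/(2q)}n .$$
Here we used Potter's bound $b_n/b(v)\le2(n/v)^{2/(2q-1)}$ for regularly varying functions.

4. Suppose all vertices come from $\nu$. Cliques with a ball of volume above $n^{\alpha/2}$ give $O(b_n^q/b(n^{\alpha/2}))=o(n)$, by (4). Among the others, those with a vertex where $u<n^{1/q-\alpha}$ give $O(b_n^{q-1}n^{\alpha/2}n^{1/q-\alpha})=o(n)$, by (1). The remaining cliques give at most $\frac1{q!}\nu\{u\ge n^{1/q-\alpha}\}^q$, and
$$\nu\{u\ge n^{1/q-\alpha}\}\le\frac{H(u)}{(1/q-\alpha)\log n-1}.$$

This proves (3). Given $0<\rho'<\rho$, we can take $\alpha,\beta,\varepsilon$ so small that (3) implies, for large $n$ and the $\xi$ considered,
$$\Psi\big(\xi,(1-\varepsilon)q!(\mu_q+\rho)n\big)\ge\min\big\{Mb_n,\ \psi_*(n)\,\chi\big((\rho'-\operatorname{gain}(\mathbf b))^+\big)\big\}.$$
The event $\operatorname{gain}(\mathbf b)\ge\sigma$ forces $\sum_{i\le k}v_i^\gamma\ge\Theta_\gamma(\sigma)$. Rounding the $k$ summands down to a fine finite grid shows that
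$$\limsup_n b_n^{-1}\log\pi^k\{\operatorname{gain}(\mathbf b)\ge\sigma\}\le-c_1\Theta_\gamma(\sigma).$$
Split the integral defining $\Phi$ according to the value of the gain, using a partition of $[0,\rho']$ of mesh $w$ and the interval $[\rho',\infty)$. Theorem 1 gives $\liminf I_n/b_n\ge\mathcal I(\rho'-w)$. Let $w\downarrow0$ and $\rho'\uparrow\rho$. ∎

## 4. Proof of Theorem 1

The second inequality says that every strategy can be carried out at its stated cost, and follows from a change of measure. For the first inequality we have to extract a strategy from the rare event. There are three steps.

- Claim 9 removes a bounded number of very unlikely points. These are the jumps.
- Claim 10 gives each remaining point a price, and shows that no set of points lies in many more copies than its prices justify. Otherwise we could thin the configuration, clone that set, and obtain more copies at lower cost.
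- Claim 11 uses these bounds to replace the remaining points by a Poisson process.

Several tools have precedents. Removing correlations by conditioning on a sample goes back to [Mo, RT], and was used for mean-field bounds in [JKR, El] and for lower tails in [KS]. The entropy identities in Lemma 6 are point process versions of identities for the Poisson–Föllmer process [KL, ALS]. Lemma 7 follows the regularity lemma for bounded VC dimension in [LS]. The main new ingredient is the cloning argument, which supplies the smoothness that the entropy method needs.

We write $\Pi$ for the law of $\eta$, $\operatorname{Ent}(\cdot\,|\,\cdot)$ for relative entropy, and $\omega^{(j)}$ for the set of $j$-tuples of distinct points of $\omega$. We use the Mecke formula [LP],
$$\mathbb E\sum_{y\in\eta^{(j)}}\varphi(y,\eta-y)=\int\mathbb E\varphi(y,\eta)\,\lambda^j(dy),$$
and three standard consequences of Assumption 2.

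- **(V1)** The sets $N(x)$ cut out at most $(p+1)^\Delta$ subsets of any $p$ points (Sauer's lemma, see [Ma]).
- **(V2)** For $0<\alpha\le1$, any collection of sets $N(x)$ whose pairwise symmetric differences have $\pi$-measure at least $\alpha$ has at most $e(\Delta+1)(2e/\alpha)^\Delta$ members [Ha].
- **(V3)** For any probability measure on finitely many points of $S$, some $r_0(\Delta,\alpha)$ or fewer of these points meet every set $N(x)\triangle N(x')$ of measure above $\alpha$ [HW].

*Proof of the second inequality.* Fix a strategy for which $Y=F(\xi+\eta_u)$ has mean $\mu\ge(1+\varepsilon)t$. Put $H=H(u)$ and $D=\|\log u\|_\infty$. The log-likelihood ratio $\ell=\sum_{x\in\eta_u}\log u(x)-\int(u-1)d\lambda$ has mean $H$ and variance
$$\int u\log^2u\,d\lambda\le(2+D)H.$$
With $z=\varepsilon H/4+4(2+D)/\varepsilon^2$, Chebyshev's inequality gives $\mathbb P(\ell>H+z)\le\varepsilon/4$. Adding at most $q$ points raises $\ell$ by at most $qD$. So, by the Mecke formula, $\mathbb E[Y;\,\ell>H+z+qD]\le\varepsilon\mu/4$.

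The event $E=\{Y\ge t,\ \ell\le H+z+qD\}$ therefore satisfies $\mathbb E[Y;E]\ge\mu-t-\varepsilon\mu/4\ge\varepsilon/4$. Since $\int u\,d\lambda\le H+2n$, we have $\mathbb EY^2\le C(n+H)^{2q}$. Cauchy–Schwarz gives $\mathbb P(E)\ge C^{-1}(n+H)^{-2q}$, and hence
$$-\log\mathbb P(F(\xi+\eta)\ge t)\le H+z+qD-\log\mathbb P(E)\le(1+\tfrac\varepsilon3)H+\varepsilon^{-3}D+C\log n.$$
Optimising over $u$ and using Jensen's inequality,
$$\int\mathbb P(F(\xi+\eta)\ge t)\,\pi^k(d\xi)\ge n^{-C}e^{-(1+\varepsilon/3)\Phi((1+\varepsilon)t)}.$$
When $\xi$ has law $\pi^k$, the law of $\xi+\eta$ has density at most $(|\omega|/n)^k$ with respect to $\Pi$. Each moment of this density is bounded uniformly in $n$. By Hölder's inequality the left side is at most $Ce^{-I(t)/(1+\varepsilon/3)}$, which finishes the proof. ∎

We now prepare the first inequality with three lemmas.

**Lemma 6.** *Let $E$ be an event with $\Pi(E)\ge e^{-L}$, where $L>0$.*

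*(a) For $0<\sigma<1/4$, let $Q$ have density proportional to $\mathbf 1_E+\sigma\Pi(E)$ with respect to $\Pi$. Then $Q(E)\ge1-\sigma$. If each point of a sample from $Q$ is kept independently with probability $s$, the result has relative entropy at most $sL$ with respect to the Poisson process of intensity $s\lambda$.*

*(b) Let $f_j\colon S^j\to[0,\infty)$, $0\le j\le q$, be bounded and measurable. Suppose that for each $\omega\in E$ the tuples $y\in\omega^{(j)}$, $j\le q$, can be given weights in $[0,f_j(y)]$ such that*

- *the total weight is at least $t$;*
- *the tuples containing any given point have weight at most $b_1$;*
- *the tuples containing any two given points have weight at most $b_2$.*

*Then for $0<\varepsilon'<1$ and $D\ge2$ there is $u\colon S\to[0,e^D]$ with $H(u)\le(1+\varepsilon')L$ and*
$$\operatorname{val}(u):=\sum_j\int f_j\,u^{\otimes j}\,d\lambda^j\ \ge\ (1-\varepsilon')t-C(q,\varepsilon')\,L\,(b_2+b_1/D).$$

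*Proof.* The bound on $Q(E)$ is immediate. The density $g$ of $Q$ is at most $e^L$ and is bounded away from zero. Sample $\omega$ from $Q$, and colour each point red with probability $s$ and blue otherwise.

With respect to the Poisson process of intensity $s\lambda$, the red configuration $\zeta$ has density $g_s(\zeta)=\mathbb Eg(\zeta+\eta_{1-s})$. The Mecke formula gives
$$\mathbb E\Big[\sum_{y\in(\omega-\zeta)^{(j)}}\varphi(y)\,\Big|\,\zeta\Big]=(1-s)^j\int\varphi(y)\frac{g_s(\zeta+y)}{g_s(\zeta)}\lambda^j(dy).\tag{5}$$
Define
$$u_\zeta(x)=\frac{g_s(\zeta+x)}{g_s(\zeta)},\qquad c_\zeta(x,y)=\frac{u_{\zeta+x}(y)}{u_\zeta(y)},$$
and let $\mathsf e(s)$ be the relative entropy in (a). We claim that
$$\mathsf e'(s)=\mathbb EH(u_\zeta),\qquad \mathsf e''(s)=\mathbb E\iint u_\zeta(x)u_\zeta(y)\,h(c_\zeta(x,y))\,\lambda(dx)\lambda(dy).\tag{6}$$
To see this, write $D_y\varphi(\zeta)=\varphi(\zeta+y)-\varphi(\zeta)$. Differentiating the Poisson series gives $\frac d{ds}\mathbb E\varphi(\eta_s)=\int\mathbb ED_y\varphi(\eta_s)\lambda(dy)$ for bounded $\varphi$, and $\partial_sg_s=-\int D_yg_s\,\lambda(dy)$. Let $\mathbf g$ be either $g_s(\cdot)$ or the pair $(g_s(\cdot),g_s(\cdot+x))$. For smooth $\phi$ it follows that
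$$\frac d{ds}\mathbb E\phi(\mathbf g(\eta_s))=\int\mathbb E\big[D_y\phi(\mathbf g)-\nabla\phi(\mathbf g)\cdot D_y\mathbf g\big](\eta_s)\,\lambda(dy).$$
The choices $\phi(a)=a\log a$ and $\phi(a,b)=a\,h(b/a)$ yield (6).

Thus $\mathsf e$ is increasing and convex, with $\mathsf e(0)=0$ and $\mathsf e(1)\le L$. This proves (a). It also shows that some $s\in[\sigma,2\sigma]$ satisfies
$$\mathsf e'(s)\le L/(1-2\sigma),\qquad \mathsf e''(s)\le2L/\sigma.$$
Fix this $s$. Call a blue point *dense* if $u_\zeta>e^D$ there. Call an ordered pair of blue points *correlated* if $c_\zeta>1+\sigma$ there. By (5) and (6), the expected numbers of dense points and of correlated pairs are at most $4L/D$ and $C_\sigma L$.

Call a blue tuple $y$ *regular* if it contains no dense point and
$$c_{\zeta+y_1+\dots+y_{i-1}}(y_i,y_l)\le1+\sigma\quad\text{for all }i<l.\tag{7}$$
Let $Y$ be the sum of $f_j(y)$ over all regular tuples. We have the telescoping identity
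$$\frac{g_s(\zeta+y)}{g_s(\zeta)}=\prod_lu_\zeta(y_l)\prod_{i<l}c_{\zeta+y_1+\dots+y_{i-1}}(y_i,y_l).$$
With (5) it gives $\mathbb E[Y\mid\zeta]\le(1+\sigma)^{q^2}\operatorname{val}(u_\zeta\wedge e^D)$.

To bound $Y$ from below, fix $\omega\in E$ and scale its weights to have total $t$. A tuple contains a red point with probability at most $2q\sigma$. Now suppose it is blue and violates (7) at $(i,l)$. Recolouring $y_1,\dots,y_{i-1}$ red makes $(y_i,y_l)$ a correlated pair. Given $\omega$, this case therefore has probability at most $\sigma^{-q}$ times the probability that $(y_i,y_l)$ is a correlated pair. Summing over tuples and averaging over $\omega$,
$$\mathbb E(t-Y)^+\le(2q+1)\sigma t+C_{q,\sigma}L(b_2+b_1/D).$$
For small $\sigma$, Markov's inequality gives $H(u_\zeta)\le(1+\varepsilon')L$ with probability at least $\varepsilon'/4$. Some such $\zeta$ also satisfies $t-\mathbb E[Y\mid\zeta]\le(5/\varepsilon')\,\mathbb E(t-Y)^+$. Take $u=u_\zeta\wedge e^D$, with $\sigma$ small in terms of $q$ and $\varepsilon'$. ∎

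**Parameters.** We may assume $I(t)<\infty$. Put
$$K=\max\{I(t),\,C_1\log^2n\},\qquad m=e^2n+10K .$$
Then $\mathbb P(|\eta|>m)\le e^{-10K}$. It suffices to prove
$$\Phi((1-\varepsilon)t)\le(1+\varepsilon)K.\tag{8}$$
From now on $C$, $C_0$, $\theta$ and $\Lambda$ depend only on $\Delta,q,\varepsilon$. After these we choose, in this order, a large power of two $R$, a small $\delta>0$, and a large $C_1$. We put $k_0=\lceil32/\delta\rceil$. The symbol $o(\cdot)$ refers to $C_1\to\infty$, uniformly in the model and in $t$. In particular $\log^2m=o(K)$.

Let $B_0=100q\log m$. The *levels* are the numbers $B=2^jB_0\le\delta K$ with $j\ge0$. The top level is denoted by $A$, so $\delta K/2<A\le\delta K$.

**Lemma 7.** *For each level $B$ there is a measurable partition $\mathcal P_B$ of $S$ into at most $e^{C_0B}$ cells, refining the partitions of lower level, with the following property. For each $x$ there is a union $U_B(x)$ of cells of $\mathcal P_B$, depending only on the cell of $x$, such that $\pi(N(x)\triangle U_B(x))\le e^{-2B}$.*

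*Proof.* Choose a maximal collection of neighbourhoods at pairwise distance at least $e^{-2B}$. By (V2) it has at most $e^{CB}$ members. Let $U_B(x)$ be the first member within distance $e^{-2B}$ of $N(x)$. Classify $x$ by $U_B(x)$ and by which members contain $x$. By (V1) and the symmetry of $W$ there are at most $e^{CB}$ classes. Take the common refinement with all lower levels, noting that these levels sum to less than $B$. ∎

A cell of $\mathcal P_B$ is *small* if its $\pi$-measure is below $e^{-(C_0+2)B}$. The small cells have total measure at most $e^{-2B}$. Let $\kappa_B(x)$ be $\pi$ conditioned on the cell of $x$, or $\delta_x$ if that cell is null.

**Lemma 8.** *Fix a configuration $\xi$ of at most $m$ points. Let $Z_B(x)\subset S$ be sets depending measurably on $x$, with $\pi(Z_B(x))\le e^{-B}$ for every level $B$. They may be defined separately for $x\in\xi$. For $y\in\eta$, let $r(y)$ be the largest $B$ such that $y\in Z_B(x)$ for some other point $x$ of $\xi+\eta$, and zero if there is none. Then*
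$$\mathbb P\Big(\sum_{y\in\eta}r(y)\ge z,\ |\eta|\le m\Big)\le e^{1-z/8}.$$

*Proof.* Split $\eta=\eta'+\eta''$ by fair coins. Define $r''(y)$ like $r(y)$, but using only $x\in\xi+\eta''$, and let $Y=\sum_{y\in\eta'}r''(y)$. Then $\mathbb E[Y\mid\eta]\ge\frac14\sum_y r(y)$. On $\{|\eta''|\le m\}$,
$$\mathbb E[e^{Y/2}\mid\eta'']=\exp\Big(\frac12\int(e^{r''/2}-1)\,d\lambda\Big)\le\exp\Big(nm\sum_Be^{-B/2}\Big)\le e.$$
Now apply Jensen's and Markov's inequalities. ∎

**Coarse copies.** For probability measures $\alpha,\beta$ on $S$, let $\langle\alpha,\beta\rangle$ equal $1$ if $\iint W\,d\alpha\,d\beta\ge1-m^{-3}$, equal $0$ if this integral is at most $m^{-3}$, and equal $*$ otherwise. If $\alpha$ is carried by the cell of $x$ in $\mathcal P_A$, then
$$\pi\{y:\langle\alpha,\kappa_A(y)\rangle\ne W(x,y)\}\le2m^3e^{-2A}.\tag{9}$$
Indeed, by Lemma 7, both $W(x,y)$ and $\iint W\,d\alpha\,d\kappa_A(y)$ are within $e^{-2A}$ of $\mathbf 1_{U_A(x)}(y)$ in $L^1(\pi)$. Markov's inequality gives (9).

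Given jumps $\xi$ and a configuration $\omega$, define the coarse adjacency
$$W^\circ(x,y)=\begin{cases}W(x,y)&x,y\in\xi,\\ \langle\delta_x,\kappa_A(y)\rangle&x\in\xi,\ y\in\omega,\\ \langle\kappa_A(x),\kappa_A(y)\rangle&x,y\in\omega,\end{cases}$$
extended symmetrically. A *coarse copy* is a $q$-tuple of distinct points of $\xi+\omega$ on which $W^\circ$ avoids the value $*$ and defines a graph in $\mathcal H$, and none of whose points from $\omega$ lies in a small cell of $\mathcal P_A$. Let $F^\circ_\xi(\omega)$ be their number, and put $p(\xi)=\mathbb P(F_\xi^\circ(\eta)\ge t)$.

**Claim 9.** $\displaystyle\sum_{j\le k_0}n^j\int p(\xi)\,\pi^j(d\xi)\ge\tfrac12e^{-K}$.

Now fix $\xi$ with at most $k_0$ points and with $p(\xi)\ge e^{-2K}$. Put
$$K'=\max\{-\log p(\xi),\ \varepsilon K/10\}.$$
Let $\tau\ge t$ be the largest integer with $\mathbb P(F_\xi^\circ(\eta)\ge\tau)\ge e^{-K'}$. For $T\subset\omega$, let $\deg(T)$ be the number of coarse copies containing $T$.

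**Prices.** For a level $B<A$, let $\operatorname{Err}_B(x)$ consist of the small cells of $\mathcal P_A$ and of all $y$ with $W^\circ(x,y)\ne\mathbf 1_{U_B(x)}(y)$. Here $y$ is treated as a point of $\omega$. By (9) and $A\ge2B$, this set has measure at most $2e^{-2B}$.

Let $Z_B(x)$ consist of $\operatorname{Err}_B(x)$, the small cells of $\mathcal P_B$, and all $y$ for which
$$\mathbb P(y'\in\operatorname{Err}_B(x'))>m^{-3}$$
for at least one of the following choices of independent points $x',y'$. The point $y'$ has law $\kappa_B(y)$. The point $x'$ equals $x$ or, if $x$ is not a jump, has law $\kappa_{B'}(x)$ for a level $B'\ge B$. By Markov's inequality, $\pi(Z_B(x))\le(3+2m^4)e^{-2B}\le e^{-B}$.

Put $Z_A(x)=\emptyset$, take $r(y)$ from Lemma 8, and define the *price* of $y\in\omega$ as the level
$$a(y)=\max\{B_0,\,2r(y)\}\le A.$$
Thus $y\notin Z_B(x)$ for all other points $x$ and all levels $a(y)\le B<A$.

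**Claim 10.** *There is $\Lambda=\Lambda(\Delta,q,\varepsilon)$ such that, outside an event of probability at most $2e^{-3K}$, all nonempty $T\subset\eta$ satisfy*
$$\deg(T)\le\tau\prod_{y\in T}\frac{\Lambda\,a(y)}K.\tag{10}$$

**Claim 11.** $\Psi(\xi,(1-\varepsilon)t)\le K'+\varepsilon K/2$.

The claims imply (8). By Claim 9, some $j\le k_0$ has $\int p\,d\pi^j\ge e^{-K-o(K)}$. The $\xi$ with $p(\xi)<e^{-2K}$ contribute negligibly to this integral. For the others, Claim 11 gives $e^{-\Psi(\xi,(1-\varepsilon)t)}\ge p(\xi)e^{-3\varepsilon K/5}$. Adding points to $\xi$ can only decrease $\Psi$, so (8) holds for every $k\ge k_0$. It remains to prove the claims.

*Proof of Claim 9.* Let $Z(x)$ be the union of the small cells of $\mathcal P_A$ and of the sets in (9) for $\alpha=\delta_x$ and $\alpha=\kappa_A(x)$. Then $\pi(Z(x))\le e^{-A}$. Let $\xi$ consist of those $y\in\eta$ that lie in $Z(x)$ for some other $x\in\eta$.

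Apply Lemma 8 with no fixed points, the single level $A$, and $z=16K$. It shows that $|\xi|\le k_0$ outside an event of probability at most $e^{1-2K}+e^{-10K}$. By construction $F^\circ_\xi(\eta-\xi)=F(\eta)$. So with probability at least $e^{-K}/2$, some tuple $\xi$ of at most $k_0$ points of $\eta$ has $F^\circ_\xi(\eta-\xi)\ge t$. The Mecke formula gives the claim. ∎

*Proof of Claim 10.* Let $y\in\omega$ belong to a coarse copy. Its cell at level $a(y)$ is not small. A *clone* of $y$ is an independent point with law $\kappa_{a(y)}(y)$. We first show:

> **(C)** Let $x$ be another point of $\xi+\omega$. Replace $y$ by a clone $y'$, and let $x'$ be either $x$ or, if $x\in\omega$, a clone of $x$. Then $W^\circ(x',y')=W^\circ(x,y)$ with probability at least $1-m^{-3}$. Also, $y'$ avoids the small cells of $\mathcal P_A$ with probability at least $1-m^{-3}$.

For the first assertion we may assume by symmetry that $a(x)\ge a(y)$ when both points are cloned. Put $B=a(y)$. If $B=A$, no point changes its cell in $\mathcal P_A$ and there is nothing to prove. If $B<A$, then $y\notin Z_B(x)$, so $y'\notin\operatorname{Err}_B(x')$ with probability at least $1-m^{-3}$. No point changes its cell in $\mathcal P_B$, so on that event
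$$W^\circ(x',y')=\mathbf 1_{U_B(x')}(y')=\mathbf 1_{U_B(x)}(y)=W^\circ(x,y).$$
The second assertion follows from the same argument with $x'=x$.

Let $\theta>0$ be small and put $\Lambda=4\theta^{-q}$. Suppose the claim fails. Then, with probability at least $e^{-3K}$, we have $|\eta|\le m$ and there is an inclusion-maximal set $T=\{y_1,\dots,y_j\}$ violating (10). Necessarily $j\le q$.

There are at most $q(me^{C_0A})^q\le e^K$ possibilities for $j$, the prices $a_l=a(y_l)$, and the cells $P_l\in\mathcal P_{a_l}$ containing the $y_l$. Hence we can fix these on an event $E$ with $\Pi(E)\ge e^{-4K}$.

We construct a new random configuration. Sample $\omega$ from the law in Lemma 6(a) with $\sigma=1/10$, and keep each point with probability $\theta$. Then add $j$ independent Poisson processes with intensities
$$\frac{1-\theta}j\,\lambda+M_l\,\pi(\cdot\mid P_l),\qquad M_l=\frac{\theta K}{a_l}\ge\frac\theta\delta .$$
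Compare these $j+1$ processes with independent Poisson processes of intensities $\theta\lambda$ and $(1-\theta)\lambda/j$, whose superposition has law $\Pi$. The law $Q'$ of our configuration satisfies
$$\operatorname{Ent}(Q'\,|\,\Pi)\le4\theta K+\sum_lM_l\log\Big(1+\frac{2qM_l}{\lambda(P_l)}\Big)\le C\theta K,\tag{11}$$
because the cells $P_l$ are not small.

Condition on $\omega\in E$. By the maximality of $T$, every $y\in\omega\setminus T$ has $\deg(T\cup\{y\})\le\Lambda\delta\deg(T)$. Let $Y$ count the coarse copies containing $T$ whose points in $\omega\setminus T$ are all kept. Then
$$\mathbb EY\ge\theta^{q-j}\deg(T),\qquad\operatorname{Var}Y\le q\Lambda\delta\deg(T)^2.$$
The points arising from $M_l\,\pi(\cdot\mid P_l)$ are clones of $y_l$. For small $\delta$, Chebyshev's inequality and (C) show that the following hold together with conditional probability at least $2/3$:

- $Y\ge\frac12\theta^{q-j}\deg(T)$;
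- each $y_l$ has between $M_l/2$ and $2M_l$ clones;
- the conclusions of (C) hold for all the $O(m^2)$ pairs involved.

In each of the $Y$ copies we may then replace every $y_l$ by any of its clones. The resulting coarse copies are distinct, and their number is at least
$$\tfrac12\theta^{q-j}\deg(T)\prod_l\frac{\theta K}{2a_l}>\tfrac12\theta^q(\Lambda/2)^j\,\tau\ge\tau .$$
Thus $Q'(F^\circ_\xi>\tau)\ge1/2$. Together with (11), this gives
$$-\log\mathbb P(F_\xi^\circ(\eta)>\tau)\le2(C\theta K+\log2)\le\varepsilon K/10\le K'$$
for small $\theta$. This contradicts the maximality of $\tau$. ∎

*Proof of Claim 11.* Let $E_0$ be the event that all of the following hold:

- $F^\circ_\xi(\eta)\ge\tau$ and $|\eta|\le m$;
- $W^\circ(x,y)\in\{W(x,y),*\}$ for all pairs of points, so that coarse copies are copies;
- the bounds (10);
- $\sum_{y:\,a(y)>B_0}a(y)\le48K$.

The first condition depends only on the numbers of points in the cells of $\mathcal P_A$. Given such numbers, the second holds with probability at least $1-4m^2\cdot m^{-3}\ge1/2$. Claim 10 and Lemma 8 control the last two. Since $K'\le2K$, we obtain $\Pi(E_0)\ge e^{-K'}/4$.

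*Step 1: separating the scales.* On $E_0$ there is $B\in\{B_0R^{2i}:0\le i<R\}$ such that the prices in $(B,R^2B]$ sum to at most $48K/R$. Call points with such prices *intermediate*. Call points with price at most $B$ *cheap*, and the others *expensive*. The number $J$ of expensive points satisfies
$$J\le\frac{48K}{R^2B}.\tag{12}$$
Note that $J=o(K)$, that $B^2=o(K)$, and that $RB$ is a level below $A$.

List the expensive points as $X=(X_1,\dots,X_J)$, with prices $a_i$. From now on $\omega$ denotes the rest of the configuration. By (V3) there is $\Gamma\subset[J]$, of size at most $r_0=r_0(\Delta,1/(48R^2))$, with the following property. Whenever $x,x'\in S$ have the same adjacencies to $X_\Gamma=(X_i)_{i\in\Gamma}$,
$$\sum_ja_j\mathbf 1\{W(x,X_j)\ne W(x',X_j)\}\le K/R^2.\tag{13}$$
Let $\hat\imath$ be the least index such that $X_{\hat\imath}$ has the same adjacencies to $X_\Gamma$ as $X_i$. We record the following data:

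- $B$, $J$, $\Gamma$ and the prices $a_i$;
- the cell of each $X_i$ in $\mathcal P_{RB}$, which determines $U_i:=U_{RB}(X_i)$;
- the adjacencies of each $X_i$ to $\xi$ and to $X_\Gamma$;
- the numbers $G_{ij}=W(X_{\hat\imath},X_j)$.

Given $B$ and $J$, the number of possible data is at most
$$\big(m\,e^{C_0RB}\,2^{1+k_0+r_0+2^{r_0}}\big)^J\le e^{CK/R},$$
by (12). Also $n^J\le e^{CK/R}$. By the Mecke formula, one value of the data therefore occurs on a set of pairs $(X,\omega)$, with $X+\omega\in E_0$, of $\pi^J\otimes\Pi$-measure at least $e^{-K'-CK/R}$. By Fubini's theorem we can also fix $X_\Gamma$ so that the corresponding section $E_1$ has at least this measure.

Let $E_X$ be the set of $(X_i)_{i\notin\Gamma}$ whose section in $E_1$ has positive measure, and define $E_\omega$ in the same way. Write $e^{-K_X}$ and $e^{-K_\omega}$ for their measures. Up to a null set $E_1\subset E_X\times E_\omega$, so
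$$K_X+K_\omega\le K'+CK/R\le3K.\tag{14}$$

*Step 2: making the expensive points independent.* Let $\nu_i=v_i\pi$, $i\notin\Gamma$, be the marginals of the product measure conditioned on $E_X$. Superadditivity of relative entropy gives $\sum_i\operatorname{Ent}(\nu_i\,|\,\pi)\le K_X$.

Call an index $i$ *bad* if $i\in\Gamma$ or $\operatorname{Ent}(\nu_i\,|\,\pi)>K/R^2$, and *good* otherwise. There are at most $r_0+3R^2$ bad indices. For good $i$, Markov's inequality gives
$$\nu_i\{v_i>e^{K/R}\}\le2/R.\tag{15}$$

Call a pair of good indices $i<j$ *bad* if $(\nu_i\otimes\nu_j)\{W\ne G_{ij}\}>1/R$. Let $X,X'$ be independent samples from the conditioned measure, both completed by the fixed $X_\Gamma$. Since the data are fixed, $X_i'$ and $X_{\hat\imath}$ have the same adjacencies to $X_\Gamma$. By (13),
$$\sum_ja_j\mathbf 1\{W(X'_i,X_j)\ne G_{ij}\}\le K/R^2.$$
The pair $(X'_i,X_j)$ has law $\nu_i\otimes\nu_j$. Multiplying by $a_i$, summing and taking expectations, we get
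$$\sum_{\text{bad pairs}}a_ia_j\le48K^2/R.\tag{16}$$
Similarly, for each $X\in E_X$, the pairs $i<j$ with $W(X_i,X_j)\ne G_{ij}$ have $\sum a_ia_j\le48K^2/R^2$.

*Step 3: making the cheap points Poisson.* For any configuration $\omega$, define a *template graph* whose vertices are the points of $\xi+\omega$ and the good indices.

- Two points are joined according to $W$.
- Indices $i<j$ are joined according to $G_{ij}$.
- An index and a jump are joined according to the recorded data.
- An index $i$ is joined to $y\in\omega$ if $y\in U_i$.

A *template copy* is a copy in this graph containing no bad pair. The number of template copies has the form $\sum_j\sum_{y\in\omega^{(j)}}f_j(y)$ for fixed bounded functions $f_j$.

Let $\omega\in E_\omega$, and pick $X$ with $(X,\omega)\in E_1$. From the coarse copies of $\xi+X+\omega$, discard those containing an intermediate point, a bad index, a bad pair, or a pair $i<j$ with $W(X_i,X_j)\neq G_{ij}$. By (10) and Step 2, the number discarded is at most
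$$\tau\Big(\frac{48\Lambda}R+(r_0+3R^2)\Lambda\delta+\frac{96\Lambda^2}R\Big)\le\frac{C\tau}R .$$
The remaining coarse copies correspond to distinct template copies. Indeed, a cheap point $y$ lies outside $Z_{RB}(X_i)$, so inside a coarse copy we have $W(X_i,y)=W^\circ(X_i,y)=\mathbf 1_{U_i}(y)$.

Give each tuple of $\omega$ a weight equal to the number of remaining copies whose points from $\omega$ form that tuple. By (10), Lemma 6(b) applies to $E_\omega$ with
$$b_1=\tau\Lambda B/K,\quad b_2=\tau(\Lambda B/K)^2,\quad L=K_\omega+1,\quad D=RB,\quad\varepsilon'=\varepsilon/10.$$
As $B^2=o(K)$, we obtain $u_0\le e^{RB}$ with
$$H(u_0)\le(1+\tfrac\varepsilon{10})(K_\omega+1),\qquad\operatorname{val}(u_0)\ge(1-\tfrac\varepsilon{10}-\tfrac CR)\tau.\tag{17}$$
Here $\operatorname{val}(u_0)$ is the expected number of template copies when $\omega=\eta_{u_0}$.

*Step 4: the strategy.* Define
$$u=\max(1,u_0)+v,\qquad v=\frac1n\sum_{i\text{ good}}v_i\,\mathbf 1\{v_i\le e^{K/R}\}.$$

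To bound $\mathbb EF(\xi+\eta_u)$ from below, add to $\eta_{u_0}$ independent points $X'_i$ with laws $\nu_i$, for good $i$. Delete $X_i'$ if $v_i(X_i')>e^{K/R}$. The factorial moment measures of this process are dominated by those of $\eta_u$. So it suffices to count its copies, after adding $\xi$.

On replacing each index $i$ by $X_i'$, a template copy becomes a true copy unless one of two things happens.

- One of its points $X_i'$ is deleted, or $W(X_i',X_j')\ne G_{ij}$ for one of its pairs $i<j$. Given $\eta_{u_0}$, this has probability at most $C/R$, by (15) and the absence of bad pairs.
- It contains an index $i$ and a point $y\in N(X_i')\triangle U_i$. The point $X'_i$ lies in the recorded cell, so this set has $u_0\lambda$-measure at most $ne^{RB}e^{-2RB}$. Since $\int u_0\,d\lambda\le H(u_0)+2n\le m$, the expected number of such tuples is at most $q^2(3m)^{q}e^{-RB}=o(1)$.

As $\tau\ge t\ge1$, (17) now gives $\mathbb EF(\xi+\eta_u)\ge(1-\varepsilon)t$ for large $R$.

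It remains to bound the cost. We have $\|\log u\|_\infty\le\log(e^{RB}+Je^{K/R})\le2K/R$. Since $h'=\log$,
$$H(u)\le H(u_0)+\int v\log u\,d\lambda .$$
The integral vanishes if $J=0$. Otherwise put $\bar v=nv/J$, so that $\log u\le RB+\log m+\log(1+\bar v)$. The function $x\log(1+x)$ is increasing, convex and at most $x\log x+1$. Therefore, using (12),
$$\int v\log u\,d\lambda\le J(RB+\log m+1)+\sum_{i\text{ good}}\operatorname{Ent}(\nu_i\,|\,\pi)\le K_X+CK/R.$$
Combining this with (14) and (17), we conclude for large $R$ that
$$H(u)+\varepsilon^{-3}\|\log u\|_\infty\le K'+\tfrac25\varepsilon K+CK/R\le K'+\varepsilon K/2 .$$
This proves Claim 11 and completes the proof of Theorem 1. ∎

## 5. Outlook

Theorem 1 identifies the rate and a strategy that attains it. It does not describe the conditional law of the graph. Such a description, as obtained in [CH, KM, HHKMM], would require a stability analysis of the variational problem.

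The problem $\Phi$ can now be studied for other grains. Long segments in the plane seem especially interesting, because each meets many typical grains and they also cross each other. Two further questions are whether the principle extends to hypergraphs such as the Čech complex, and how it changes when the edges carry additional randomness.

## References

[ALS] S. Aryan, P. López-Rivera, Y. Shenfeld. Improvement of Wu's logarithmic Sobolev inequality via the Poisson–Föllmer process. arXiv:2410.06117.

[BG] G. Bonnet, A. Gusakova. Concentration inequalities for Poisson U-statistics. arXiv:2404.16756.

[BR] S. Bachmann, M. Reitzner. Concentration for Poisson U-statistics: subgraph counts in random geometric graphs. arXiv:1504.07404.

[CD] S. Chatterjee, A. Dembo. Nonlinear large deviations. *Adv. Math.* 299 (2016).

[CH] S. Chatterjee, M. Harel. Localization in random geometric graphs with too many edges. *Ann. Probab.* 48 (2020).

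[El] R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. arXiv:1811.11530.

[Ha] D. Haussler. Sphere packing numbers for subsets of the Boolean n-cube with bounded Vapnik–Chervonenkis dimension. *J. Combin. Theory Ser. A* 69 (1995).

[HHKMM] R. van der Hofstad, P. van der Hoorn, C. Kerriou, N. Maitra, P. Mörters. Condensation in scale-free geometric graphs with excess edges. arXiv:2405.20425.

[HMS] M. Harel, F. Mousset, W. Samotij. Upper tails via high moments and entropic stability. *Duke Math. J.* 171 (2022).

[HW] D. Haussler, E. Welzl. ε-nets and simplex range queries. *Discrete Comput. Geom.* 2 (1987).

[JKR] V. Jain, F. Koehler, A. Risteski. Mean-field approximation, convex hierarchies, and the optimality of correlation rounding: a unified perspective. STOC 2019.

[KL] B. Klartag, J. Lehec. Poisson processes and a log-concave Bernstein theorem. *Studia Math.* 247 (2019).

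[KM] C. Kerriou, P. Mörters. The fewest-big-jumps principle and an application to random graphs. arXiv:2206.14627.

[KS] G. Kozma, W. Samotij. Lower tails via relative entropy. *Ann. Probab.* 51 (2023).

[LP] G. Last, M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.

[LS] L. Lovász, B. Szegedy. Regularity partitions and the topology of graphons. In *An Irregular Mind*, Springer, 2010.

[Ma] J. Matoušek. *Lectures on Discrete Geometry.* Springer, 2002.

[Mo] A. Montanari. Estimating random variables from random sparse observations. *Eur. Trans. Telecommun.* 19 (2008).

[MSZ] R. Michielan, C. Stegehuis, B. Zwart. Large deviations for subgraphs in inhomogeneous random graphs. arXiv:2603.06261.

[RT] P. Raghavendra, N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. SODA 2012.

[SZ] C. Stegehuis, B. Zwart. Scale-free graphs with many edges. *Electron. Commun. Probab.* 28 (2023).
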